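\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}(2,\mathbb{C})}
\newcommand{\SU}{\operatorname{SU}(2)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Vol}{\operatorname{Vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}

\begin{document}

\title{The determinant of the hessian and the asymptotics of the lorentzian EPRL vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hessian of the lorentzian Engle-Pereira-Rovelli-Livine (EPRL) vertex amplitude is known to be nondegenerate for nondegenerate $4$-simplices. We compute its determinant. It is a product of elementary geometric factors and of one explicit $5\times5$ determinant, and the formula extends to timelike tetrahedra with spacelike faces. For spacelike tetrahedra we also prove that the noncompact part of the group integration is exponentially suppressed. Together these results give a proof of the asymptotic cosine formula, with explicit amplitude and phase shift.
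\end{abstract}

\section{Introduction}

The relation of the EPRL model \cite{EPRL,FK} and of its extension \cite{CH} to Regge calculus rests on the behaviour of the vertex amplitude for large spins \cite{BarrettE,BarrettL,KKS}. If the spins of a lorentzian $4$-simplex are scaled by $\lambda$, a formal stationary phase argument gives $\lambda^{-12}(N_+e^{i\lambda S_R}+N_-e^{-i\lambda S_R})$, where $S_R$ is the Regge action. The coefficients $N_\pm$ contain the determinant of a $44\times44$ hessian. The argument also assumes that nothing comes from infinity in the integrals over $\SL$.

Hessian determinants were computed for the $6j$ symbol \cite{KSt6j} and for the Barrett-Crane model \cite{KStBC}. For the EPRL model the closest result is that of Kami\'nski and Sahlmann \cite{KS}. They proved that the determinant is nonzero for nondegenerate $4$-simplices with spacelike faces, and they listed the contributions from infinity as a remaining problem. Kami\'nski and Pan \cite{KP} developed this method into a general transversality criterion and applied it to models with a cosmological constant. The method does not give the value of the determinant, which both papers regard as out of reach. Values have been obtained for chosen boundary data \cite{DFSS,HHLQ}. In such computations the determinant is real for euclidean data and takes conjugate values at the two lorentzian stationary points \cite{DFSS,DS}. The second property is what turns the two exponentials into a cosine. It is still quoted as numerical evidence in \cite{BCG}.

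In this paper we show that for every nondegenerate $4$-simplex with spacelike tetrahedra
\begin{equation}
\det H=6\cdot2^{20}\,(12\Vol)^2\,(1+\gamma^2)^{12}\prod_{a<b}j_{ab}^2\;\prod_{a}\frac{\det I_a}{v_a^2}\;\det\MM .
\end{equation}
Here $\gamma$ is the Barbero-Immirzi parameter and $\Vol$ is the $4$-volume. The $3\times3$ matrix $I_a$ and the number $v_a$ belong to the tetrahedron $a$, and $\MM$ is an explicit $5\times5$ matrix of degree one in $\gamma$ (Theorem \ref{thm:det}). The hermitian part of $\MM$ is positive definite, so the lorentzian result of \cite{KS} follows. We prove both reality properties and extend the formula to timelike tetrahedra with spacelike faces (Theorem \ref{thm:CH}). We then bound the contributions from infinity and obtain the asymptotic formula with an error estimate (Theorem \ref{thm:asym}).

The computation starts from the observation that the quadratic part of the action can be built from one holomorphic quadratic form and a sum of squared moduli. This allows us to write $1/\det H$ as a convergent gaussian integral over deformations of the self-dual bivectors. The integrand factorizes over the tetrahedra, and the deformations are described by five linear equations. The notation is collected in Appendix \ref{sec:notation}.

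\section{The amplitude and its stationary points}

For spinors we write $[z,z']=z_0z_1'-z_1z_0'$, $\langle z,z'\rangle=\bar z_0z_0'+\bar z_1z_1'$ and $J(z_0,z_1)=(-\bar z_1,\bar z_0)$. The dot product on $\C^3$ is bilinear. We put
\begin{equation}
w=1+i\gamma .
\end{equation}
The boundary data are spins $j_{ab}=j_{ba}>0$ with $\sum_bj_{ab}\in\mathbb Z$, and unit spinors $\xi_{ab}$, where $a\neq b$ run over the five nodes (tetrahedra). We assume throughout that at every node any three of the four normals $n^0_{ab}=\langle\xi_{ab},\vec\sigma\xi_{ab}\rangle$ are linearly independent.

For $\lambda\in\mathbb N$ and $g_5=1$ the amplitude is
\begin{gather}
A(\lambda)=\int\prod_{a=1}^4dg_a\prod_{a<b}P_{ab},\qquad
P_{ab}=\frac{2\lambda j_{ab}+1}{\pi}\int_{\CP}\frac{\Omega\;e^{\lambda S_{ab}}}{\|Z_{ab}\|^2\|Z_{ba}\|^2},\label{eq:amp}\\
S_{ab}=j_{ab}\left(2\ln\langle Z_{ab},\xi_{ab}\rangle+2\ln\langle J\xi_{ba},Z_{ba}\rangle-w\ln\|Z_{ab}\|^2-\bar w\ln\|Z_{ba}\|^2\right),
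\end{gather}
with $Z_{ab}=g_a^{-1}z_{ab}$, $Z_{ba}=g_b^{-1}z_{ab}$ and $\Omega=\frac i2[z,dz]\wedge\overline{[z,dz]}$. After the substitution $g\mapsto g^{\dagger-1}$ this is the integral of \cite{BarrettL} in the normalization of \cite{HHLQ}. The action $S=\sum S_{ab}$ satisfies $\Re S\le0$. (The integrand is written as $e^{iS}$ in \cite{KS}.)

Define $B_{ab}=j_{ab}n_{ab}\in\C^3$ by $n_{ab}\cdot\vec\sigma=g_a(n^0_{ab}\cdot\vec\sigma)g_a^{-1}$. By \cite{BarrettL} the stationary points, where $\Re S=0$ and $dS=0$, are the solutions of
\begin{equation}\label{eq:crit}
z_{ab}\propto g_a\xi_{ab},\qquad B_{ab}=-B_{ba},\qquad\sum_bB_{ab}=0 .
\end{equation}
The family $B$ determines the stationary point up to the $16$ sign changes $g_a\to\pm g_a$, which leave the integrand unchanged. We identify points that differ by these signs. The family is real if and only if all $g_a$ lie in $\SU$.

Near a stationary point we replace $g_a$ by $e^{X_a}g_a$, where $X_a=-\frac i2x_a\cdot\vec\sigma$ and $x_5=0$, and we use $\Re x_a,\Im x_a$ as coordinates. The Haar measure has density $(256\pi^4)^{-1}$ at $x_a=0$. On each $\CP$ we use real coordinates in which $\Omega/(\|Z_{ab}\|^2\|Z_{ba}\|^2)$ has unit density at the stationary point. This fixes the determinant of the hessian
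\begin{equation}
H=-\partial^2S .
\end{equation}

\subsection{The second stationary point}

\begin{df}
A \emph{partner} of $B$ is a family $B'_{ab}\in\C^3$ that satisfies the last two equations of \eqref{eq:crit}, has $B'_{ab}\cdot B'_{ac}=B_{ab}\cdot B_{ac}$ for all $a,b,c$, and has
\begin{equation}
\V:=B_{12}\cdot B_{34}-B'_{12}\cdot B'_{34}\neq0 .
\end{equation}
\end{df}

Let $\nu_1,\dots,\nu_4$ be a basis of $\C^4$, let $\nu_5=-\nu_1-\dots-\nu_4$, and put $f_{ab}=\nu_a\wedge\nu_b$. An antisymmetric family satisfying closure is the same thing as a linear map $B\colon\Lambda^2\C^4\to\C^3$ with $Bf_{ab}=B_{ab}$. We treat it as a $3\times6$ matrix in the basis $f_{12},f_{13},f_{14},f_{34},f_{42},f_{23}$.

We say that a symmetric form $K$ on $\Lambda^2\C^4$ vanishes at the node $a$ if $K(f_{ab},f_{ac})=0$ for all $b,c$. If $K$ vanishes at the nodes $1,\dots,4$, its only entries are $k_1=K(f_{12},f_{34})$, $k_2=K(f_{13},f_{42})$ and $k_3=K(f_{14},f_{23})$. In this case
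\begin{equation}\label{eq:node5}
K(f_{5b},f_{5b})=0,\qquad K(f_{51},f_{52})=k_3-k_2,\qquad K(f_{51},f_{53})=k_1-k_3 .
\end{equation}
Thus a form that vanishes at all five nodes is a multiple of the wedge product $\eta$, which has $k_1=k_2=k_3=1$. For a partner we get $B^TB-B'^TB'=\V\eta$, that is
\begin{equation}\label{eq:O}
O^TO=\eta,\qquad O\eta^{-1}O^T=1,\qquad|\det O|=1,\qquad\text{where }O=\frac1{\sqrt\V}\begin{pmatrix}B\\iB'\end{pmatrix}.
\end{equation}

The counting in the next lemma is known \cite{BarrettL,BFH}. We include the short proof.

\begin{lm}\label{lm:two}
There are at most two stationary points. If there are two, they are partners. If $B$ is a stationary point, so is $\bar B$.
\end{lm}

\begin{proof}
For two stationary points, $B^TB-B'^TB'$ is a multiple of $\eta$. If it is zero, then $B$ and $B'$ differ by an orthogonal transformation. This transformation is the identity, because the vectors $B_{5b}=B'_{5b}$ span $\C^3$. A third point would have the Gram matrix
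\[
B^TB-c\V\eta=(1-c)B^TB+cB'^TB' .
\]
As $O$ is invertible, this matrix has rank $3$ only for $c=0,1$. Finally, $g_a\mapsto g_a^{\dagger-1}$ maps $B$ to $\bar B$.
\end{proof}

The reconstruction theorem \cite{BarrettL,KKS} states that two distinct stationary points are the self-dual and anti-self-dual parts of the triangle bivectors of a nondegenerate $4$-simplex with areas $j_{ab}$. The simplex is euclidean if $B$ is real and lorentzian otherwise. In terms of the rotation and boost parts of the bivectors, the two families are $\vec L\pm\vec K$ in the first case and $\vec L\pm i\vec K$ in the second. So $|\V|$ is twice the modulus of the wedge product of the bivectors $12$ and $34$. These two triangles share exactly one vertex, and therefore
\begin{equation}\label{eq:vol}
|\V|=2\cdot\tfrac14\cdot4!\,\Vol=12\Vol .
\end{equation}

\section{Reduction to a gaussian integral}

All integrals over $\C^k$ are with respect to the Lebesgue measure of $\mathbb R^{2k}$, and $\delta$ is the corresponding Dirac distribution. Its arguments will always be linear, so it only serves to record jacobians.

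\begin{lm}\label{lm:alg}
Let $q(x,u)$ be a holomorphic quadratic form on $\C^k\oplus\C^l$, and let $\mathsf w$ be a diagonal $l\times l$ matrix with entries $w$ or $\bar w$. Consider the linear maps $R=\partial_xq$ and $p=\partial_uq$, and let $N$ be the matrix of the sesquilinear form $u^\dagger\mathsf wu+p^\dagger\bar{\mathsf w}p$ on $\C^{k+l}$. Then the hessian of $\Phi=wq-\bar w\bar q-u^\dagger\mathsf wu$ in real coordinates satisfies
\begin{equation}\label{eq:alg}
\det(-\partial^2\Phi)=4^{k+l}|w|^{2k}\det\mathsf w\;D,\qquad D=(-1)^k\det\begin{pmatrix}N&R^\dagger\\R&0\end{pmatrix}.
\end{equation}
The number $D$ depends on $N$ only through its restriction to $\ker R$, and it vanishes if $R$ is not onto. If $R$ is onto and the hermitian part of $N$ is positive definite on $\ker R$, then $D\ne0$ and
\begin{equation}\label{eq:gauss}
\frac{\pi^l}D=\int_{\C^{k+l}}dy\;\delta(Ry)\,e^{-y^\dagger Ny}.
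\end{equation}
\end{lm}

\begin{proof}
If $R$ is not onto, the last $k$ rows of the matrix are dependent. Otherwise choose linear coordinates in which $R=(1,0)$. In these coordinates $D=\det N|_{\ker R}$, and \eqref{eq:gauss} is the standard gaussian integral. Both sides of \eqref{eq:gauss} transform in the same way under a change of coordinates.

By continuity it is enough to prove \eqref{eq:alg} when $h=\partial_x^2q$ is invertible. After a shift of $x$ by a linear function of $u$ we have $q=\frac12x^Thx+\frac12u^TYu$ with $Y=Y^T$. Then $R=hx$, and $p=Yu$ on $\ker R$, so
\[
D=|\det h|^2\det(\mathsf w+Y^\dagger\bar{\mathsf w}Y).
\]
Passing from real coordinates to $x,\bar x,u,\bar u$ we get
\[
\det(-\partial^2\Phi)=4^{k+l}\det\begin{pmatrix}0&\bar w\bar h\\-wh&0\end{pmatrix}\det\begin{pmatrix}\mathsf w&\bar w\bar Y\\-wY&\mathsf w\end{pmatrix}.
\]
The first determinant is $|w|^{2k}|\det h|^2$. The second is $\det\mathsf w\,\det(\mathsf w+Y^\dagger\bar{\mathsf w}Y)$, because $|w|^2\mathsf w^{-1}=\bar{\mathsf w}$.
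\end{proof}

\subsection{Quadratic part of the action}

Fix a stationary point. The spinors $o_{ab}=g_a\xi_{ab}$ and $\iota_{ab}=g_aJ\xi_{ab}$ are eigenvectors of $n_{ab}\cdot\vec\sigma$ with eigenvalues $1$ and $-1$, and $[o_{ab},\iota_{ab}]=1$. From $n_{ba}=-n_{ab}$ we get
\begin{equation}\label{eq:t}
\iota_{ba}=t_{ab}\,o_{ab},\qquad o_{ba}=-t_{ab}^{-1}\iota_{ab},\qquad t_{ab}=e^{(\theta_{ab}+i\varphi_{ab})/2},\qquad t_{ba}=-t_{ab}.
\end{equation}
In the basis $(o_{ab},\iota_{ab})$ let us write
\begin{equation}
X_a=\begin{pmatrix}\alpha_{ab}&\beta_{ab}\\\kappa_{ab}&-\alpha_{ab}\end{pmatrix},\qquad\text{so that}\qquad
X_b=-\begin{pmatrix}\alpha_{ba}&t_{ab}^2\kappa_{ba}\\t_{ab}^{-2}\beta_{ba}&-\alpha_{ba}\end{pmatrix}.
\end{equation}
We put $z_{ab}=o_{ab}+\zeta_{ab}\iota_{ab}$. In the coordinate $\zeta_{ab}$ the measure in \eqref{eq:amp} has density $|t_{ab}|^2$ at the stationary point.

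Write $Z_{ab}=C(\xi_{ab}+UJ\xi_{ab})$ and $Z_{ba}=C'(J\xi_{ba}-U'\xi_{ba})$. Then
\[
S_{ab}/j_{ab}=2i\Im\big(w\ln(C'/C)\big)-w\ln(1+|U|^2)-\bar w\ln(1+|U'|^2).
\]
Expanding $e^{-X_a}z_{ab}$ we find
\begin{equation}\label{eq:exp}
\ln C=-\alpha_{ab}-\beta_{ab}\zeta_{ab}+\tfrac12\beta_{ab}\kappa_{ab}+O(3),\qquad U=\zeta_{ab}-\kappa_{ab}+O(2).
\end{equation}
The same formulas with the entries of $X_b$ give $\ln(t_{ab}C')$ and $t_{ab}^{-2}U'$. The quadratic part of $S_{ab}/j_{ab}$ is therefore
\begin{multline}\label{eq:quad}
2i\Im\Big(w\big(\beta_{ab}\zeta_{ab}-\tfrac12\beta_{ab}\kappa_{ab}+t_{ab}^2\kappa_{ba}\zeta_{ab}+\tfrac12\beta_{ba}\kappa_{ba}\big)\Big)\\
-w|\zeta_{ab}-\kappa_{ab}|^2-\bar w|\beta_{ba}+t_{ab}^2\zeta_{ab}|^2 .
\end{multline}

To treat both ends of a face alike we add a variable $\zeta_{ba}$ for each $a<b$. For all ordered pairs we set
\begin{equation}
u_{ab}=\zeta_{ab}-\kappa_{ab},\qquad p_{ab}=\beta_{ab}+t_{ab}^2\zeta_{ba},
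\end{equation}
and we define
\begin{align}
q&=\sum_{a\ne b}j_{ab}\left(\beta_{ab}\zeta_{ab}-\tfrac12\beta_{ab}\kappa_{ab}\right)+\sum_{a<b}j_{ab}t_{ab}^2\zeta_{ab}\zeta_{ba},\\
\Phi&=wq-\bar w\bar q-w\sum_{a\ne b}j_{ab}|u_{ab}|^2 .\label{eq:Phi}
\end{align}
Lemma \ref{lm:alg} applies to $\Phi$ with $k=12$ and $l=20$, in the variables $x_a$ and $\sqrt{j_{ab}}\,u_{ab}$. The derivatives of $q$ with respect to the latter are $\sqrt{j_{ab}}\,p_{ab}$. From now on $R$, $N$, $D$ and $h$ refer to this case.

\begin{lm}\label{lm:HD}
We have $\det H=2^{44}(1+\gamma^2)^{12}\,D\prod_{a<b}j_{ab}^2|t_{ab}|^{-4}$.
\end{lm}

\begin{proof}
For $a<b$ substitute $\zeta_{ba}=u_{ba}+\kappa_{ba}$. The terms of $\Phi$ that contain $u_{ba}$ are
\[
j_{ab}\left(wp_{ba}u_{ba}-\overline{wp_{ba}u_{ba}}-w|u_{ba}|^2\right).
\]
The $u_{ba}$ block of the hessian has determinant $(2j_{ab}w)^2$. Taking its Schur complement replaces these terms by $-j_{ab}\bar w|p_{ba}|^2$, and the result is exactly \eqref{eq:quad}. In the coordinates $x,\zeta$ we thus have
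\[
\det(-\partial^2\Phi)=\det H\prod_{a<b}(2j_{ab}w)^2|t_{ab}|^4 .
\]
By Lemma \ref{lm:alg} the left hand side equals $4^{32}|w|^{24}w^{20}D\prod_{a<b}j_{ab}^4$.
\end{proof}

\subsection{Deformations of the bivectors}

For vectors $e_{ab}\in\C^3$ orthogonal to $n_{ab}^0$ let
\begin{equation}\label{eq:Q}
Q_a(e)=\sum_bj_{ab}\left(\bar e_{ab}\cdot e_{ab}-\gamma\,n^0_{ab}\cdot(\bar e_{ab}\times e_{ab})\right).
\end{equation}
For a unit vector $n$ and $e\perp n$ we have
\begin{equation}\label{eq:triple}
n\cdot\big((x\times n)\times e\big)=x\cdot e .
\end{equation}
Hence on the subspace $\sum_bj_{ab}e_{ab}=0$ the $\gamma$ term of $Q_a$ does not change when a rotation $x\times n^0_{ab}$ is added to $e_{ab}$.

\begin{df}
A stationary point is \emph{rigid} if the conditions $x_a-x_b\in\C B_{ab}$ and $x_5=0$ imply that all $x_a$ vanish.
\end{df}

Rigidity is the condition behind the nondegeneracy proof of \cite{KS}. The next lemma makes its role quantitative.

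\begin{lm}\label{lm:K}
If the stationary point is not rigid, then $\det H=0$. If it is rigid, then
\begin{equation}
\det H=2^{40}\pi^{20}(1+\gamma^2)^{12}\,\mathcal K^{-1}\prod_{a<b}j_{ab}^2\neq0,
\end{equation}
where
\begin{gather}
\mathcal K=\int d\mu(\dot B)\prod_{a=1}^4dx_a\;\exp\Big(-\frac12\sum_{a=1}^5Q_a(e)\Big),\qquad
e_{ab}=\frac1{j_{ab}}\,g_a^{-1}\big(\dot B_{ab}-x_a\times B_{ab}\big),\\
d\mu(\dot B)=\prod_{a<b}d\dot B_{ab}\,\delta(B_{ab}\cdot\dot B_{ab})\prod_{a=1}^4\delta\Big(\sum_b\dot B_{ab}\Big),\qquad\dot B_{ba}=-\dot B_{ab}\in\C^3 .
\end{gather}
Here $g_a$ acts on $\C^3$ by the adjoint representation.
\end{lm}

\begin{proof}
Let $\dot B_{ab}=j_{ab}\dot n_{ab}$ be the first order change of $B_{ab}$ when the two eigenvectors are moved to $o_{ab}+\zeta_{ab}\iota_{ab}$ and $o_{ba}+\zeta_{ba}\iota_{ba}$. In the basis $(o_{ab},\iota_{ab})$
\begin{equation}\label{eq:ndot}
\dot n_{ab}\cdot\vec\sigma=2\begin{pmatrix}0&t_{ab}^2\zeta_{ba}\\\zeta_{ab}&0\end{pmatrix},\qquad
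(\dot n_{ab}-x_a\times n_{ab})\cdot\vec\sigma=2\begin{pmatrix}0&p_{ab}\\u_{ab}&0\end{pmatrix}.
\end{equation}
The first equation gives
\[
j_{ab}^2\,d\zeta_{ab}\,d\zeta_{ba}=\tfrac14|t_{ab}|^{-4}\,d\dot B_{ab}\,\delta(B_{ab}\cdot\dot B_{ab}).
\]
The second says that $2u_{ab}=e^1+ie^2$ and $2p_{ab}=e^1-ie^2$, where $e^1,e^2$ are the components of $e_{ab}$ in a real oriented orthonormal frame with third axis $n^0_{ab}$. Consequently
\[
\sum_bj_{ab}\left(w|u_{ab}|^2+\bar w|p_{ab}|^2\right)=\tfrac12Q_a(e),
\]
so $N$ is the form $\frac12\sum_aQ_a$.

To find $R$ we vary $x_a$ at fixed $u$ in a direction $x'$ with matrix entries $\beta',\kappa'$. The variation of $q$ is
\[
\sum_bj_{ab}\left(\beta'_{ab}\zeta_{ab}+\kappa'_{ab}t_{ab}^2\zeta_{ba}\right)+\frac12\sum_bj_{ab}\left(\beta_{ab}\kappa'_{ab}-\beta'_{ab}\kappa_{ab}\right).
\]
The second sum is proportional to $\sum_bB_{ab}\cdot(x_a\times x')=0$. The first equals $-\frac i2x'\cdot\sum_b\dot B_{ab}$. So $R$ has the components $-\frac i2\sum_b\dot B_{ab}$.

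A covector $(x'_a)$ with $x_5'=0$ annihilates the image of $R$ if and only if $\sum_{a<b}(x'_a-x'_b)\cdot\dot B_{ab}=0$ for all $\dot B_{ab}\perp B_{ab}$. Hence $R$ is onto exactly at rigid points. The hermitian part of $N$ is nonnegative and vanishes only when all $e_{ab}=0$. This implies $(x_a-x_b)\times B_{ab}=0$, so at a rigid point the hermitian part is positive definite. Now \eqref{eq:gauss} reads
\[
\pi^{20}D^{-1}=4^{12}\,4^{-10}\,\mathcal K\prod_{a<b}|t_{ab}|^{-4},
\]
and Lemma \ref{lm:HD} gives the result.
\end{proof}

\subsection{Real stationary points}

A real $B$, called a vector geometry, is also a stationary point of the action $\sum_{a<b}2j_{ab}\ln[g_a\xi_{ab},g_b\xi_{ba}]$ of the $\SU$ $15j$ symbol \cite{BFH}. Let $H_{15j}$ be the $12\times12$ hessian of that action in the real coordinates $x_a$.

\begin{thm}\label{thm:real}
At a real stationary point
\begin{equation}
\det H=2^{40}(1+\gamma^2)^{12}\,|\det H_{15j}|^2\prod_{a<b}j_{ab}^2 .
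\end{equation}
In particular $\det H$ is real and nonnegative.
\end{thm}

\begin{proof}
Here $|t_{ab}|=1$ and the $g_a$ act as real rotations. On $\ker R$ the $\gamma$ terms of $\sum_aQ_a$ do not depend on the $x_a$. For $x_a=0$ they cancel between the two ends of each face, since $n_{ba}=-n_{ab}$ and $\dot n_{ba}=-\dot n_{ab}$. Thus $\sum j_{ab}|u_{ab}|^2=\sum j_{ab}|p_{ab}|^2$ on $\ker R$, and we may replace $N$ by $2\sum j_{ab}|u_{ab}|^2$. This gives $D=2^{20}|\det h|^2$. By \eqref{eq:t} and \eqref{eq:exp}, $2q|_{u=0}$ is the quadratic part of the $15j$ action. So $|\det H_{15j}|=2^{12}|\det h|$, and we conclude with Lemma \ref{lm:HD}.
\end{proof}

\section{The determinant}

We now evaluate $\mathcal K$ for a stationary point that has a partner.

\subsection{A single tetrahedron}\label{sec:tet}

Fix a node $a$ and any ordering $(b_1,b_2,b_3,b_4)$ of the other nodes. In this subsection we abbreviate $j_i=j_{ab_i}$, $n_i=n^0_{ab_i}$, $e_i=e_{ab_i}$ and $F_i=j_in_i$. Define
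\begin{gather}
v_a=F_1\cdot(F_2\times F_3),\qquad\Pi_i=j_i(1-n_in_i^T),\qquad I_a=\sum_i\Pi_i,\\
(y^1_i)=(F_3,0,F_1,0),\qquad(y^2_i)=(-F_2,-F_1,0,0).
\end{gather}
The number $|v_a|$ is $\frac92$ times the squared volume of the tetrahedron. We introduce the real $2\times2$ matrices
\begin{gather}
(m_a)_{rs}=\sum_iy_i^r\cdot\Pi_iy_i^s-\Big(\sum_i\Pi_iy_i^r\Big)\cdot I_a^{-1}\Big(\sum_i\Pi_iy_i^s\Big),\label{eq:m}\\
M_a=m_a-\gamma v_a\varepsilon,\qquad\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\label{eq:M}
\end{gather}
They encode the K\"ahler structure of the space of tetrahedra with given areas \cite{KM}.

Consider the five-dimensional space of all $e$ with $e_i\perp n_i$ and $\sum j_ie_i=0$. Let $s^a=(s^a_1,s^a_2)$ be the variations of $F_1\cdot F_2$ and $F_1\cdot F_3$ under $\dot F_i=j_ie_i$. We call them shape variables.

\begin{lm}\label{lm:tet}
The matrix $m_a$ is positive definite and $\det m_a=v_a^2$. For $e$ in the space above,
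\begin{equation}
\int_{\C^3}dx\,\exp\Big(-\frac12Q_a(e-x\times n)\Big)=\frac{(2\pi)^3}{\det I_a}\exp\Big(-\frac{s^{a\dagger}M_as^a}{2v_a^2}\Big).
\end{equation}
\end{lm}

\begin{proof}
Let $(e,e')=\sum j_ie_i\cdot e'_i$ and $\omega(e,e')=\sum j_in_i\cdot(e_i\times e'_i)$, so that $Q_a(e)=(\bar e,e)-\gamma\omega(\bar e,e)$. The real vectors $e^{(r)}_i=y^r_i\times n_i$ belong to our space and have shape variables $(v_a,0)$ and $(0,v_a)$. Hence $e=(s^a_1e^{(1)}+s^a_2e^{(2)})/v_a$ up to a rotation. By \eqref{eq:triple}, rotations lie in the kernel of $\omega$, and $\omega(e^{(1)},e^{(2)})=v_a$.

The scalar product restricted to rotations has the matrix $I_a$. The matrix \eqref{eq:m} is the Gram matrix of the components of $e^{(1)},e^{(2)}$ orthogonal to the rotations. This proves the positivity and the integral formula.

The orthogonal complement of the rotations is the plane given by $\sum j_ie_i=\sum j_in_i\times e_i=0$. The map $e\mapsto n\times e$ preserves this plane and is an isometry with square $-1$. Since $\omega(e,e')=(n\times e,e')$, the form $\omega$ is the area form of the plane. Thus $\det m_a=\omega(e^{(1)},e^{(2)})^2=v_a^2$.
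\end{proof}

\subsection{Constraints on the shapes}

Let $x\odot y$ denote the traceless part of $\frac12(xy^T+yx^T)$. We regard it as a column in $\C^5$, using a basis of real symmetric traceless matrices that is orthonormal for $\tr(\psi\psi')$. With the orderings chosen in Section \ref{sec:tet} we put
\begin{equation}\label{eq:E}
E^a_1=B'_{b_1b_2}\odot B'_{b_3b_4},\qquad E^a_2=B'_{b_1b_3}\odot B'_{b_4b_2},
\end{equation}
and we define $W\colon\C^{10}\to\C^5$ by $Ws=\sum_a(E^a_1s^a_2-E^a_2s^a_1)$.

Let $\mathcal T$ be the support of $d\mu$. It contains the global rotations $\dot B_{ab}=x\times B_{ab}$. We will describe an element of $\mathcal T$ by the variation of $B^TB$. This is close to the description of twisted geometries by area metrics in \cite{DP}.

\begin{lm}\label{lm:jac}
Suppose that $B$ has a partner. Then $B$ is rigid, $W$ is onto, and the shape variables identify $\mathcal T$ modulo global rotations with $\ker W$. If $x$ is the coordinate along the global rotations, then
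\begin{equation}
d\mu=\frac1{6|\V|^2}\,dx\,ds\,\delta(Ws).
\end{equation}
\end{lm}

\begin{proof}
All maps below are complex linear. We compute the moduli of their complex jacobians and square the product at the end. The coordinates of a symmetric matrix are its entries on and above the diagonal.

\emph{From $\dot B$ to the Gram matrix.} The closure constraints eliminate $\dot B_{a5}$ with jacobian $1$ and leave a $3\times6$ matrix. Write it as $\dot B=(T_1,T_2)O$, with $O$ from \eqref{eq:O}. The variation $K=B^T\dot B+\dot B^TB$ of the Gram matrix is
\[
K=O^T\hat KO,\qquad\hat K=\sqrt\V\begin{pmatrix}T_1+T_1^T&T_2\\T_2^T&0\end{pmatrix}.
\]
Thus the kernel of $\dot B\mapsto K$ consists of the global rotations, for which $T_1=\sqrt\V\,(x\times\cdot)$. The image is given by the vanishing of the lower right block of $\hat K$. For a general symmetric $K$ this block is $-\Gamma(K)/\V$, where
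\[
\Gamma(K)=B'\eta^{-1}K\eta^{-1}B'^T,\qquad\Gamma(\eta)=-\V\cdot1 .
\]
We change variables from $(T_1,T_2)$ to $x$ and the $15$ free entries of $\hat K$. Each diagonal entry of $T_1$ contributes $(2|\V|^{1/2})^{-1}$, each off-diagonal pair contributes $1$, and each entry of $T_2$ contributes $|\V|^{-1/2}$. The product is $\frac18|\V|^{-6}$. The delta function of the lower right block is $|\V|^6\delta(\Gamma)$, and $|\det O|=1$. So
\begin{equation}\label{eq:step1}
d\dot B=\tfrac18\,dx\,dK\,\delta(\Gamma(K)).
\end{equation}

\emph{Rigidity.} Suppose that $x_a-x_b\in\C B_{ab}$. Then $\dot B_{ab}=x_a\times B_{ab}$ is antisymmetric and satisfies closure, and its $K$ vanishes at all nodes. So $K$ is a multiple of $\eta$, and $\Gamma(K)=0$ forces $K=0$. Hence $\dot B$ is a global rotation and all $x_a$ are equal. This proves rigidity. In particular $R$ is onto and $\dim\mathcal T=20-12=8$.

\emph{From the Gram matrix to the shapes.} As coordinates of $K$ we take the ten numbers $K(f_{ab},f_{ab})=2B_{ab}\cdot\dot B_{ab}$, the ten shape variables, and $k_3=K(f_{14},f_{23})$. At each node $a\le4$, the number $K(f_{a5},f_{a5})$ contains twice the sum of the three entries $K(f_{ab},f_{ac})$ with $b<c\le4$, which gives a factor $\frac12$. By \eqref{eq:node5} the remaining three entries give a factor $1$. The ten delta functions $\delta(B_{ab}\cdot\dot B_{ab})$ give $2^{10}$. So $dK\prod\delta(B_{ab}\cdot\dot B_{ab})$ becomes $2^6\,ds\,dk_3$.

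When all $K(f_{ab},f_{ab})$ vanish, $K$ is the sum of a multiple of $\eta$ and of five forms, each vanishing at all nodes but one. For the node $5$ with the ordering $(1,2,3,4)$, equation \eqref{eq:node5} allows us to take the form with entries $(s^5_2,-s^5_1,0)$. The traceless part of its $\Gamma$ is $2(E^5_1s^5_2-E^5_2s^5_1)$. A permutation of the nodes changes at most the sign of $\eta$, and $\Gamma$ is even in $\eta$. So the same expression holds for every node and every ordering, and the traceless part of $\Gamma(K)$ is $2Ws$.

The trace of $\Gamma(K)=0$ fixes the multiple of $\eta$, that is $k_3$. Therefore $\mathcal T$ modulo rotations is $\ker W$. It has dimension $5$, so $W$ is onto.

Passing to orthonormal components of $\Gamma$ multiplies $\delta(\Gamma)$ by $2^{3/2}$. The integral of the trace component over $k_3$ gives $(\sqrt3|\V|)^{-1}$, and $\delta(2Ws)=2^{-5}\delta(Ws)$. Together with \eqref{eq:step1} we obtain
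\[
\frac18\cdot2^6\cdot2^{3/2}\cdot\frac1{\sqrt3|\V|}\cdot2^{-5}=\frac1{\sqrt6\,|\V|}.
\]
Its square is the stated factor.
\end{proof}

\subsection{The formula}

With $M_a$ from \eqref{eq:M} and $E_r^a$ from \eqref{eq:E} we define the $5\times5$ matrix
\begin{equation}\label{eq:MM}
\MM=\sum_{a=1}^5\sum_{r,s=1}^2(M_a)_{rs}\,\overline{E^a_r}\,(E^a_s)^T=\MM_0+i\gamma\MM_1 .
\end{equation}
The matrices $\MM_0$ and $\MM_1$ arise when $M_a$ is replaced by $m_a$ and by $iv_a\varepsilon$. They are hermitian and independent of $\gamma$.

\begin{thm}\label{thm:det}
At every stationary point of the lorentzian EPRL amplitude that corresponds to a nondegenerate $4$-simplex, lorentzian or euclidean,
\begin{equation}\label{eq:main}
\det H=6\cdot2^{20}\,|\V|^2\,(1+\gamma^2)^{12}\prod_{a<b}j_{ab}^2\;\prod_{a=1}^5\frac{\det I_a}{v_a^2}\;\det\MM,\qquad|\V|=12\Vol .
\end{equation}
Moreover:
\begin{enumerate}
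\item The matrix $\MM_0$ is positive definite, the eigenvalues $\tau_1,\dots,\tau_5$ of $\MM_0^{-1}\MM_1$ lie in $[-1,1]$, and
\begin{equation}\label{eq:gamma}
\det H=\det H|_{\gamma=0}\;(1+\gamma^2)^{12}\prod_{k=1}^5(1+i\gamma\tau_k),\qquad\det H|_{\gamma=0}>0 .
\end{equation}
\item For a lorentzian $4$-simplex the determinants at the two stationary points are complex conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
We insert Lemma \ref{lm:jac} into $\mathcal K$. The five differences $x_a-x$, with $x_5=0$, are independent integration variables, and each of them enters only one $Q_a$. By Lemma \ref{lm:tet},
\[
\mathcal K=\frac{(2\pi)^{15}}{6|\V|^2\prod_a\det I_a}\int ds\,\delta(Ws)\,e^{-\frac12s^\dagger Gs},\qquad G=\bigoplus_a\frac{M_a}{v_a^2}.
\]
By \eqref{eq:gauss} and a Schur complement, the integral equals $(2\pi)^5/(\det G\,\det(WG^{-1}W^\dagger))$.

From $\det M_a=(1+\gamma^2)v_a^2$ we get $\det G=(1+\gamma^2)^5\prod_av_a^{-2}$. The block of $W$ at the node $a$ is $(E_1^a,E_2^a)\varepsilon$, and $\varepsilon M_a^{-1}\varepsilon^T=M_a^T/\det M_a$. Hence $WG^{-1}W^\dagger=\MM^T/(1+\gamma^2)$ and
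\[
\mathcal K=\frac{(2\pi)^{20}}{6|\V|^2\det\MM}\prod_a\frac{v_a^2}{\det I_a}.
\]
Lemma \ref{lm:K} and \eqref{eq:vol} now give \eqref{eq:main}.

The matrices $m_a$ are positive definite and the vectors $E_r^a$ span $\C^5$, so $\MM_0>0$. The hermitian matrices $m_a\pm iv_a\varepsilon$ have positive trace and zero determinant, so $\MM_0\pm\MM_1\ge0$. This proves the first statement.

In the lorentzian case $B'=\bar B$, so exchanging the two points conjugates all $E^a_r$. The matrices $M_a$ are real and depend only on the boundary data. Thus $\MM$ is replaced by $\overline\MM$, while the other factors stay the same.
\end{proof}

Comparison with Theorem \ref{thm:real} gives, for a euclidean $4$-simplex,
\begin{equation}
|\det H_{15j}|^2=6\cdot2^{-20}\,|\V|^2\det\MM\prod_a\frac{\det I_a}{v_a^2}.
\end{equation}
The hessian of the euclidean EPRL model with $\gamma<1$ is a direct sum of two rescaled $15j$ hessians \cite{BarrettE}, so the modulus of its determinant is determined as well.

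\subsection{Extension to timelike tetrahedra}

In the Conrady-Hnybida extension the node $a$ carries the hermitian form $|z_0|^2+c_a|z_1|^2$, with $c_a=1$ for a spacelike and $c_a=-1$ for a timelike tetrahedron. A spacelike face is labelled by a spinor $\xi_{ab}$ of norm $\pm1$. The role of $J\xi_{ab}$ is taken by the orthogonal spinor $\hat\xi_{ab}$ with $[\xi_{ab},\hat\xi_{ab}]=1$. The vector $n^0_{ab}$ is defined by requiring that $\xi_{ab}$ and $\hat\xi_{ab}$ are eigenvectors of $n^0_{ab}\cdot\vec\sigma$ with eigenvalues $1$ and $-1$.

The action used in \cite{KKS,KS} has two independent spinors for each face. Put $g_a^{-1}z_{ab}=C_{ab}(\xi_{ab}+U_{ab}\hat\xi_{ab})$ and $w_a=1+ic_a\gamma$. In our conventions this action is
\begin{equation}
\tilde S=\sum_{a<b}2ij_{ab}\,\Im\left(w\ln\frac{[z_{ab},z_{ba}]}{C_{ab}C_{ba}}\right)-\sum_{a\ne b}j_{ab}\,c_aw_a\ln\left(1+c_a|U_{ab}|^2\right).
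\end{equation}
Its stationary points are again given by \eqref{eq:crit}. We normalize the $64\times64$ hessian $\tilde H=-\partial^2\tilde S$ with the measure $\Omega_{ab}\Omega_{ba}\,|[z_{ab},z_{ba}]C_{ab}C_{ba}|^{-2}$ for each face.

\begin{thm}\label{thm:CH}
At a stationary point that corresponds to a nondegenerate $4$-simplex with spacelike faces, of any signature, $\det\tilde H$ equals $\prod_{a<b}4j_{ab}^2w_aw_b$ times the right hand side of \eqref{eq:main}, with $\det I_a$ replaced by $|\det I_a|$ and with
\begin{equation}
M_a=c_am_a-\gamma v_a\varepsilon .
\end{equation}
The hermitian part of $\MM$ is positive definite.
\end{thm}

\begin{proof}
By \cite{KKS}, $B$ is one chiral part of the bivectors of the $4$-simplex. The other chiral part is a partner, and \eqref{eq:vol} holds. By \eqref{eq:t} and \eqref{eq:exp}, the quadratic part of $\tilde S$ is \eqref{eq:Phi} with $w_a|u_{ab}|^2$ in place of $w|u_{ab}|^2$. Lemma \ref{lm:alg} applies with $\det\mathsf w=\prod_{a<b}w_aw_b$. It gives $\prod_{a<b}4j_{ab}^2w_aw_b$ times the expression in Lemma \ref{lm:HD}.

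It remains to compute $D$. At the node $a$ we replace complex conjugation on $\C^3$ by $x^\star=(c_a\bar x_1,c_a\bar x_2,\bar x_3)$, which corresponds to the adjoint with respect to the hermitian form. This operation is compatible with the dot and cross products and fixes the vectors $n^0_{ab}$. From \eqref{eq:ndot} we get
\[
w_a|u_{ab}|^2+\bar w_a|p_{ab}|^2=\tfrac12\left(c_a\,e_{ab}^\star\cdot e_{ab}-\gamma\,n^0_{ab}\cdot(e_{ab}^\star\times e_{ab})\right).
\]
The proof of Lemma \ref{lm:tet} now applies to the scalar product $c_a(\cdot,\cdot)$, which is positive definite on vectors fixed by $\star$. It gives $|\det I_a|$ in place of $\det I_a$, and the positive definite matrix $c_am_a$ in place of $m_a$. The description of $R$ and $d\mu$ in Lemma \ref{lm:K}, and all of Lemma \ref{lm:jac}, use only complex linear algebra and are unchanged. We conclude as in Theorem \ref{thm:det}.
\end{proof}

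\section{Contributions from infinity}

We return to the amplitude \eqref{eq:amp}. The condition $B_{ab}=-B_{ba}$ matches two pairs of eigenvectors, but $\Re S_{ab}=0$ imposes only one of the two matchings. The other comes from the oscillation in $z_{ab}$. The following symmetry lets us detect it by estimates of absolute values as well. It expresses the self-conjugacy of the principal series.

\begin{lm}\label{lm:conj}
The replacement $(\xi_{ab},\xi_{ba})\to(J\xi_{ab},J\xi_{ba})$ changes $P_{ab}$ to $\overline{P_{ab}}$.
\end{lm}

\begin{proof}
Put $\xi=\xi_{ab}$, $\xi'=J\xi_{ba}$ and $n=2\lambda j_{ab}$. Since $J$ commutes with $\SU$, we may assume that $g_a=1$ and $g_b^{-1}=\diag(e^{r/2},e^{-r/2})$. For $z=(\sqrt y,\sqrt{1-y}\,e^{i\vartheta})$ we have $\Omega=\frac12dy\,d\vartheta$. Integration over $\vartheta$ gives
\begin{gather*}
P_{ab}=(n+1)\sum_{k=0}^n\binom nk^2(\xi_0\bar\xi'_0)^k(\xi_1\bar\xi'_1)^{n-k}d_k,\\
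d_k=e^{(k-n/2)r}\int_0^1y^k(1-y)^{n-k}L(y)^{-1-n\bar w/2}\,dy,\qquad L(y)=e^ry+e^{-r}(1-y).
\end{gather*}
The substitution $y=e^{-r}(1-y')/L(y')$ has $1-y=e^ry'/L(y')$, $L(y)=1/L(y')$ and $|dy|=L(y')^{-2}|dy'|$. Using $w+\bar w=2$ we obtain $d_k=\overline{d_{n-k}}$. Applying $J$ exchanges and conjugates $\xi_0\bar\xi_0'$ and $\xi_1\bar\xi_1'$, and the claim follows.
\end{proof}

Let $d(z,z')=|[z,z']|/(\|z\|\|z'\|)$ be the chordal distance on $\CP$. By our assumption on the normals, the eight points $\xi_{ab},J\xi_{ab}$ at a node are distinct. Choose $\rho>0$ such that at every node their mutual distances are at least $3\rho$. Define $r_{ab}\geq0$ through the operator norm, $\|g_b^{-1}g_a\|=e^{r_{ab}/2}$.

\begin{lm}\label{lm:compact}
Suppose that for every ordered pair $(a,b)$ there is a spinor $z_{ab}$ with
\begin{equation}\label{eq:near}
d(g_a^{-1}z_{ab},\xi_{ab})\le\rho,\qquad d(g_b^{-1}z_{ab},J\xi_{ba})\le\rho .
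\end{equation}
Then $r_{ab}\le r_0:=2\ln(4\rho^{-5})$ for all $a,b$.
\end{lm}

\begin{proof}
Write $\|z\|_a=\|g_a^{-1}z\|$ and take distinct $a,b,c$. Normalize $z_{ab},z_{ba},z_{ac},z_{ca}$ in the norm $\|\cdot\|_a$. By \eqref{eq:near} their mutual brackets have moduli between $\rho$ and $1$.

Every $z$ with $\|z\|_a=1$ is therefore a combination of $z_{ab}$ and $z_{ba}$ with coefficients of modulus at most $1/\rho$. This gives
\[
e^{r_{ab}/2}\le\tfrac2\rho\max(\|z_{ab}\|_b,\|z_{ba}\|_b).
\]
The same two spinors are at distance at least $\rho$ in the frame $b$, so $\|z_{ab}\|_b\|z_{ba}\|_b\le1/\rho$. Thus one of them, say $z$, has $\|z\|_b\le2\rho^{-2}e^{-r_{ab}/2}$. In the same way one of $z_{ac},z_{ca}$, say $z'$, has $\|z'\|_c\le2\rho^{-2}e^{-r_{ac}/2}$. Then
\[
\rho\le|[z,z']|\le\|z\|_b\|z'\|_b\le e^{r_{bc}/2}\|z\|_b\|z'\|_c\le4\rho^{-4}e^{(r_{bc}-r_{ab}-r_{ac})/2}.
\]
So $r_{ab}+r_{ac}-r_{bc}\le r_0$. Adding the same inequality with $a$ and $b$ exchanged, we get $r_{ab}\le r_0$.
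\end{proof}

\begin{lm}\label{lm:tail}
Let $\mathcal C\subset\SL^4$ be the compact set on which all $r_{ab}\le r_0$, and let $j_{\min}$ be the smallest spin. Then
\begin{equation}
\int_{\SL^4\setminus\mathcal C}\prod_{a=1}^4dg_a\prod_{a<b}|P_{ab}|=O\left(\lambda^{10}e^{-\lambda j_{\min}\rho^2}\right).
\end{equation}
\end{lm}

\begin{proof}
We have
\begin{gather*}
|e^{S_{ab}}|=\left(1-d(Z_{ab},\xi_{ab})^2\right)^{j_{ab}}\left(1-d(Z_{ba},J\xi_{ba})^2\right)^{j_{ab}},\\
\frac1\pi\int\frac{\Omega}{\|Z_{ab}\|^2\|Z_{ba}\|^2}=\frac{r_{ab}}{\sinh r_{ab}}=:\Xi_{ab}.
\end{gather*}
Hence $|P_{ab}|\le(2\lambda j_{ab}+1)\Xi_{ab}$ everywhere.

By Lemma \ref{lm:compact}, outside $\mathcal C$ there is an ordered pair $(a,b)$ for which \eqref{eq:near} has no solution. If $a<b$, the bound for this face improves by the factor $e^{-\lambda j_{ab}\rho^2}$. If $a>b$, the same is true after an application of Lemma \ref{lm:conj}.

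It remains to see that $\prod_{a<b}\Xi_{ab}$ is integrable. This is known \cite{BB}, and we recall the argument by spanning trees (cf.\ \cite{Chr}). Write $\prod_{a<b}\Xi_{ab}=\prod_a\big(\prod_{b\ne a}\Xi_{ab}^{5/2}\big)^{1/5}$. By H\"older's inequality and invariance of the Haar measure, the integral is at most $\big(\int dg\,(r/\sinh r)^{5/2}\big)^4$. This is finite because the radial part of $dg$ is proportional to $\sinh^2r\,dr$.
\end{proof}

\section{The asymptotic formula}

The stationary phase formula contains $(\det H)^{1/2}$. On invertible symmetric matrices with $\Re H\ge0$ this root is defined by continuity from the positive definite ones \cite[Section 3.4]{Hor}.

\begin{lm}\label{lm:root}
At a rigid stationary point, $(\det H)^{1/2}$ is continuous in $\gamma\in\mathbb R$ and positive at $\gamma=0$.
\end{lm}

\begin{proof}
The stationary point does not depend on $\gamma$, and $H$ is invertible for all real $\gamma$ by Lemma \ref{lm:K}. This gives continuity. For $\gamma=0$, multiplication of all $x_a$ and $\zeta_{ab}$ by $i$ turns \eqref{eq:quad} into its complex conjugate. It is a real orthogonal transformation of the coordinates, so $\det(H+c)^{1/2}$ is real for all $c\ge0$. This function of $c$ is continuous, has no zeros, and is positive for large $c$. Hence it is positive at $c=0$.
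\end{proof}

For a lorentzian $4$-simplex, the numbers $\theta_{ab}$ in \eqref{eq:t} are the signed dihedral boost angles \cite{BarrettL}. So $S_R=\gamma\sum_{a<b}j_{ab}\theta_{ab}$ is the Regge action, with an overall sign that depends on the stationary point.

\begin{thm}\label{thm:asym}
Let the boundary data be those of a nondegenerate lorentzian $4$-simplex with spacelike tetrahedra. Compute $\theta_{ab}$, $\varphi_{ab}$, $\MM$ and $\tau_k$ at either one of the two stationary points. Then
\begin{equation}\label{eq:cos}
A(\lambda)=\frac{\mathcal N}{\lambda^{12}}\,e^{-i\lambda\sum_{a<b}j_{ab}\varphi_{ab}}\cos\Big(\lambda S_R+\frac12\sum_{k=1}^5\arctan\gamma\tau_k\Big)+O(\lambda^{-13}),
\end{equation}
where
\begin{equation}
\mathcal N=\frac1{384\sqrt6\,\pi^4\,(1+\gamma^2)^6\,\Vol\;|\det\MM|^{1/2}}\prod_{a=1}^5\frac{|v_a|}{\sqrt{\det I_a}} .
\end{equation}
More generally, for any boundary data all of whose stationary points are rigid,
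\begin{equation}\label{eq:general}
A(\lambda)=\frac{16}{\pi^4\lambda^{12}}\prod_{a<b}j_{ab}\;\sum_B\frac{e^{\lambda S(B)}}{(\det H)^{1/2}}+O(\lambda^{-13}).
\end{equation}
If there are no stationary points, $A(\lambda)$ decays faster than any power of $\lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{lm:tail} we may insert a smooth cutoff in the $g_a$, compactly supported and equal to $1$ near $\mathcal C$, at the cost of an exponentially small error. All stationary points lie over $\mathcal C$ by Lemma \ref{lm:compact}.

We split the remaining integral with a finite partition of unity. Pieces supported where $|e^S|<\frac12$ are exponentially small, and they cover the singularities of the logarithms. On each other piece $S$ has a smooth branch with $\Re S\le0$. Pieces without a stationary point decay faster than any power \cite[Theorem 7.7.1]{Hor}. By \cite[Theorem 7.7.5]{Hor}, each of the $16$ copies of a rigid stationary point contributes
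\[
\prod_{a<b}\frac{2\lambda j_{ab}}\pi\;\frac1{(256\pi^4)^4}\left(\frac{2\pi}\lambda\right)^{22}\frac{e^{\lambda S(B)}}{(\det H)^{1/2}}\left(1+O(\lambda^{-1})\right).
\]
This proves \eqref{eq:general} and the last statement.

At a stationary point $Z_{ab}=\xi_{ab}$ and $Z_{ba}=t_{ab}^{-1}J\xi_{ba}$, so $S(B)=-i\sum_{a<b}j_{ab}(\varphi_{ab}+\gamma\theta_{ab})$. The map $g\mapsto g^{\dagger-1}=JgJ^{-1}$ replaces $t_{ab}$ by $1/\bar t_{ab}$. It therefore reverses $\theta_{ab}$ and preserves $\varphi_{ab}$. By Lemma \ref{lm:root} and Theorem \ref{thm:det}, the roots $(\det H)^{1/2}$ at the two points have equal moduli and the arguments $\pm\frac12\sum_k\arctan\gamma\tau_k$. Inserting \eqref{eq:main} into \eqref{eq:general} gives \eqref{eq:cos}.
\end{proof}

\subsection{An example}

Consider the lorentzian $4$-simplex of \cite{DFSS,HHLQ}, with $j_{a5}=5$ and all other spins equal to $2$. With $\mu=(5+i)/(2\sqrt3)$ we can take
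\[
B'_{12}=(0,\mu,\bar\mu),\qquad B'_{34}=(0,\mu,-\bar\mu),\qquad B=\overline{B'} .
\]
The pairs $B'_{13},B'_{42}$ and $B'_{14},B'_{23}$ are obtained by applying $(x,y,z)\mapsto(z,x,y)$ once and twice, and $B'_{a5}$ follows from closure. At the point $B$ we have $\theta_{a5}=\arcosh(5/\sqrt{22})$, and the other six angles equal $-\arcosh(13/11)$. With the ordering $(1,2,3,4)$ at the node $5$ and $(5,2,3,4)$ at the node $1$,
\[
|\V|=\frac{10}3,\quad v_5=\frac{500}{3\sqrt3},\quad v_1=-\frac{55}{6\sqrt3},\quad\frac{\det I_5}{v_5^2}=\frac{32}{125},\quad\frac{\det I_1}{v_1^2}=\frac{1331}{200}.
\]
Every tetrahedron has a threefold symmetry. Together with $\det m_a=v_a^2$ this forces $m_a=\frac{|v_a|}{\sqrt3}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

By tetrahedral symmetry, $\MM$ is a scalar on each of the two lines spanned by $\diag(1,e^{\pm2\pi i/3},e^{\pm4\pi i/3})$ and on the three-dimensional space of off-diagonal matrices. On the two lines, the node $5$ contributes $\frac{125}{81}(457\mp120\sqrt3)(1\mp i\gamma)$ and the other four nodes together contribute $\frac{125}{81}(418\mp55\sqrt3)(1\pm i\gamma)$. On the off-diagonal matrices only the nodes $1,\dots,4$ contribute. The eigenvalues are
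\[
\tfrac{125}{81}(5\mp\sqrt3)(175+13\sqrt3\,i\gamma)\qquad\text{and}\qquad\tfrac{1375}{81}(14+5\sqrt3\,i\gamma)\quad\text{(three times)}.
\]
Thus $\tau_1=\tau_2=13\sqrt3/175$, $\tau_3=\tau_4=\tau_5=5\sqrt3/14$, and
\begin{equation}
\mathcal N=\frac{3^{21/2}}{2^5\,5^5\,7^{5/2}\,11^8\,\pi^4}\,(1+\gamma^2)^{-6}(1+\gamma^2\tau_1^2)^{-1/2}(1+\gamma^2\tau_3^2)^{-3/4}.
\end{equation}
For $\gamma=0.1$, and up to the overall phase, the leading term of \eqref{eq:cos} is
\[
3.549\cdot10^{-13}\,\lambda^{-12}\cos(0.0096\lambda+0.1055).
\]
This agrees with $3.55\cdot10^{-13}\,\lambda^{-12}\cos(0.01\lambda+0.106)$, which was obtained numerically from the $44\times44$ hessian in \cite[Eq.\ (1.2)]{HHLQ}.

\section{Summary}

We computed the determinant of the hessian of the lorentzian EPRL vertex, and of its Conrady-Hnybida extension with spacelike faces, for all nondegenerate $4$-simplices. For spacelike tetrahedra the dependence on $\gamma$ consists of the factor $(1+\gamma^2)^{12}$ and five linear factors, and the two lorentzian stationary points have conjugate determinants. In this case we also proved that the contribution from infinity is exponentially small, which completes the proof of the cosine formula \eqref{eq:cos}.

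The estimate at infinity uses positive definite spinor norms, so it does not cover timelike tetrahedra. Timelike faces \cite{LH} are not treated, and for the euclidean model with $\gamma<1$ we obtained only the modulus of the determinant.

\appendix
\section{Notation}\label{sec:notation}

\begin{enumerate}
\item The integrand is $e^{\lambda S}$, the hessian is $H=-\partial^2S$, and $w=1+i\gamma$.
\item $n^0_{ab}$ are the normals in the frame of the node. The vectors $B_{ab}=j_{ab}n_{ab}$ are in the frame of the $4$-simplex, and $B'$ is the partner of $B$.
\item Volumes refer to the $4$-simplex whose areas are $j_{ab}$.
\item A dot denotes a first order variation, and $\delta$ denotes the Dirac distribution.
\item $t_{ab}$, $\theta_{ab}$ and $\varphi_{ab}$ are defined in \eqref{eq:t}.
\item $v_a$, $I_a$, $m_a$, $M_a$ and the shape variables $s^a$ are defined in Section \ref{sec:tet}.
\item $E^a_r$ and $\MM$ are defined in \eqref{eq:E} and \eqref{eq:MM}, and $\tau_k$ in Theorem \ref{thm:det}.
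\end{enumerate}

\end{document}
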